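\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\x}{{\bf x}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{A sharp Bernstein inequality for Racah coefficients, Clebsch-Gordan coefficients and Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $6j$-symbol of $SU(2)$ associated with a Euclidean tetrahedron of volume $V$ satisfies $12\pi V\{6j\}^2<1$. Thus the amplitude in the asymptotic formula of Ponzano and Regge is an upper bound for all values of the spins. The constant is best possible, and the inequality extends to real parameters. We deduce sharp inequalities for the Clebsch-Gordan coefficients and for the Hahn and Jacobi polynomials, and a bound for the multidimensional Hahn polynomials of any tree.\footnote{{\it AMS Math. Subj. Class.} Primary: 33C45. Secondary: 33C80, 33C20, 41A17, 81R05.}
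\end{abstract}

\section{Introduction}

Representation theory gives explicit formulas for many families of orthogonal polynomials. Dunkl \cite{Du} expressed the intertwining functions of the Johnson scheme by Hahn polynomials, which are also Clebsch-Gordan coefficients \cite{Ko}. In \cite{Sc}, Scarabotti built a family of multidimensional Hahn polynomials for every binary tree and showed that this construction is equivalent to the tree method for $SU(2)$. The elementary change of tree is therefore given by a Racah coefficient, or $6j$-symbol. All these functions are given by alternating sums with a great deal of cancellation, so their size cannot be read from the formulas.

The expected size has a geometric description. Take the tetrahedron with edges $j_1+\frac12,\dots,j_6+\frac12$, and let $V$ be its volume. Wigner \cite{Wi} found that the local average of $\{6j\}^2$ should be $1/(24\pi V)$. Ponzano and Regge \cite{PR} proposed that for large spins the symbol is $(12\pi V)^{-1/2}$ times a cosine; see also \cite{SG}. Roberts \cite{Ro} proved their formula for the dilations of a fixed tetrahedron, and other proofs are in \cite{Gu,GV}. These results, like the asymptotics of Hahn polynomials in \cite{BKMM}, concern prescribed limiting regimes.

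Inequalities valid for all parameters are known lower in the Askey scheme. The model is Bernstein's inequality for the orthonormal Legendre polynomials, in the sharp form $\sqrt{1-y^2}\,p_n(y)^2\le 2/\pi$ of \cite{AH,Lo}. It was extended to Jacobi polynomials with $|\alpha|,|\beta|\le\frac12$ in \cite{CGW}. The search for bounds uniform in $\alpha,\beta$ was started in \cite{NEM}; see also \cite{HS}. The closest result to ours is due to Krasikov \cite{Kr}, who bounded Jacobi polynomials by a weight vanishing near the two turning points, with a constant larger than $2/\pi$. We know of no such inequality for general Hahn or Racah polynomials, even with an unspecified constant.

In this paper we prove the inequality at the level of the Racah coefficients, with the optimal constant. Whenever the tetrahedron is Euclidean,
\begin{equation}\label{main}
\left|\begin{Bmatrix}j_1&j_2&j_3\\ j_4&j_5&j_6\end{Bmatrix}\right|<\frac{1}{\sqrt{12\pi V}}.
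\end{equation}
There is no error term and no condition on the size of the spins. In other words, a recoupling probability is always less than twice Wigner's classical value. Sharp inequalities for Clebsch-Gordan coefficients and for Hahn and Jacobi polynomials follow by taking limits.

The guiding example is the bound $J_\nu(x)^2+Y_\nu(x)^2<\frac2\pi(x^2-\nu^2)^{-1/2}$, which follows from Nicholson's integral \cite[\S13.74]{Wa}. We construct an analogue of its left hand side and recover it from its values at imaginary spins. The use of a complex scaling parameter comes from exact WKB analysis \cite{Vo}.

The paper is arranged as follows. In section 2 we dominate the square of a Racah coefficient by a product $\N$ of two Barnes integrals. In section 3 we show that at imaginary parameters $\re\N$ is a Hermitian form, and we determine its sign outside a region of small volume. In section 4 we obtain an integral formula for $\N$ and prove \eqref{main}. Section 5 treats Clebsch-Gordan coefficients, Hahn polynomials and intertwining functions.

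\section{Racah coefficients and Barnes integrals}

\subsection{Racah coefficients}

Let $\x=(a_1,\dots,a_4;b_1,b_2,b_3)$, with $\sum a_r=\sum b_p$. We denote this common sum by $|\x|$ and put $b_0=0$. Unless otherwise stated, $r$ runs from $1$ to $4$ and $p$ from $1$ to $3$. Let $\mathcal C$ be the cone of real $\x$ with $a_r<b_p$ for all $r,p$. Reading the indices of $a$ modulo 4, we have
\begin{equation}\label{faces}
a_r=\sum_p(b_p-a_{r+p}),
\end{equation}
so $a_r>0$ on $\mathcal C$. The polynomial
\[
Q(z)=\prod_r(z-a_r)+z\prod_p(b_p-z)
\]
has degree at most two, and the coefficient of $z^2$ is $\kappa=\frac12(\sum b_p^2-\sum a_r^2)$. We call $\x\in\mathcal C$ {\em Euclidean} if the discriminant of $Q$ is negative, and then we write it as $-576V^2$, with $V=V(\x)>0$. The function $V$ is homogeneous of degree 3. Since $Q(b_1)=\prod_r(b_1-a_r)>0$, in the Euclidean case $\kappa>0$ and
\begin{equation}\label{vol}
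144V^2=\kappa\min_{z\in\mathbb R} Q(z)\le\kappa\prod_r(b_1-a_r).
\end{equation}

For $0\le p\le3$ set $\gamma_p=\prod_r\Gamma(\frac12+b_p-a_r)$. A star will denote evaluation at $-\x$. Thus
\[
\gamma_p\gamma_p^*=\frac{\pi^4}{\prod_r\cos\pi(b_p-a_r)},\qquad\text{and we set}\qquad \Delta=\frac{\gamma_1\gamma_2\gamma_3}{\gamma_0^*}.
\]
We call $\x\in\mathcal C$ {\em terminating} if $M=b_1-a_r-\frac12$ is a nonnegative integer for some $r$. In this case we define
\begin{equation}\label{R}
R(\x)=\Delta^{1/2}\sum_{n=0}^M\frac{(-1)^n\,\Gamma(b_1-n)}{\prod_r\Gamma(\frac12+b_1-a_r-n)\prod_p\Gamma(1+b_p-b_1+n)}.
\end{equation}
The sum is a terminating balanced ${}_4F_3(1)$, that is, a value of a Racah polynomial.

Given admissible spins, assign the lengths $j_e+\frac12$ to the edges of a tetrahedron whose faces are the four coupled triples. Let the $a_r$ be the perimeters of the faces and the $b_p$ those of the three skew quadrilaterals. Then $\x$ is terminating, and Racah's formula \cite[\S9.2]{VMK} says that $\{6j\}=\pm R(\x)$. Expanding the discriminant of $Q$ gives the Cayley-Menger formula \cite{Gu}. Hence $\x$ is Euclidean exactly when the tetrahedron can be realized in $\mathbb R^3$ with positive volume, and $V$ is that volume.

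\subsection{Whipple's symmetry}

In this subsection $b_0$ is also a free parameter, and $\sum a_r=b_0+\dots+b_3$. For $\{p,q,p',q'\}=\{0,1,2,3\}$ define
\[
L_{pq}=\frac1{2\pi i}\int\frac{\Gamma(b_p-z+\frac14)\Gamma(b_q-z+\frac14)\prod_r\Gamma(z-a_r+\frac14)}{\Gamma(z-b_{p'}+\frac34)\Gamma(z-b_{q'}+\frac34)}\,dz.
\]
Here and below, the path is a vertical line separating the increasing from the decreasing sequences of poles. Closing it on the right gives
\begin{equation}\label{res}
L_{pq}=\frac{\pi(\Sigma_p-\Sigma_q)}{\sin\pi(b_q-b_p)},\qquad
\Sigma_p=\sum_{n\ge0}\frac{\prod_r\Gamma(\frac12+b_p-a_r+n)}{\prod_{h=0}^3\Gamma(1+b_p-b_h+n)}.
\end{equation}
The terms are $O(n^{-2})$, so \eqref{res} continues $L_{pq}$ meromorphically. The next identity is a case of Whipple's symmetries \cite{Wh,Mi}; we include the short proof.

\begin{lemma}\label{whipple}
$L_{pq}/(\gamma_p\gamma_q)=L^*_{p'q'}/(\gamma^*_{p'}\gamma^*_{q'})$.
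\end{lemma}

\begin{proof}
We may take $(p,q)=(0,1)$ and all parameters small. Put $A_r=\frac12+b_0-a_r$ for $r=1,2$ and $A_r=\frac12+b_1-a_r$ for $r=3,4$. Write ${\bf F}(A,B;C;y)={}_2F_1(A,B;C;y)/\Gamma(C)$. Barnes' integral for ${}_2F_1$ and Parseval's formula for the Mellin transform give
\[
\frac{L_{01}}{\prod_r\Gamma(A_r)}=\int_0^\infty y^{b_0-b_1}{\bf F}(A_1,A_2;1+b_0-b_2;-y)\,{\bf F}(A_3,A_4;1+b_1-b_3;-1/y)\frac{dy}y.
\]
Apply Euler's transformation to both factors. This produces the factor $(1+y)^e(1+1/y)^{-e}=y^e$, where $e=a_1+a_2-b_0-b_2$. The result is the same integral for the parameters
\[
(a_1,\,a_2,\,\beta-a_3,\,\beta-a_4;\ \alpha-b_2,\,b_1,\,\alpha-b_0,\,b_3),\qquad\alpha=a_1+a_2,\quad\beta=b_1+b_3.
\]
This substitution permutes the four factors of $\gamma_0\gamma_1$ other than the $\Gamma(A_r)$, so it preserves $L_{01}/(\gamma_0\gamma_1)$. Apply it once more, with the roles of $(a_1,a_2)$ and $(a_3,a_4)$ exchanged. We arrive at $(\beta-a_1,\dots,\beta-a_4;\beta-b_2,\beta-b_3,\beta-b_0,\beta-b_1)$. A common translation of the parameters changes nothing, and the lemma follows.
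\end{proof}

\subsection{The envelope}

We return to $b_0=0$ and define
\[
\Theta(z)=\frac{\prod_p\Gamma(b_p-z+\frac14)\prod_r\Gamma(z-a_r+\frac14)}{\Gamma(z+\frac34)},\qquad K_\pm=\frac1{2\pi i}\int\Theta(z)e^{\pm i\pi z}dz,
\]
\[
\N(\x)=\frac{K_+K_-}{\pi^2\Delta}.
\]
The function $\N$ is symmetric in the $a_r$ and in the $b_p$, and $K_+(\bar\x)=\overline{K_-(\x)}$. For $\x\in\mathcal C$, the function $k\mapsto\N(k\x)$ is holomorphic near the half plane $\re k\ge0$ and real on the real axis. For $\{p,q,q'\}=\{1,2,3\}$, multiplying $\Theta(z)$ by $\sin\pi(b_p-z+\frac14)$ gives
\begin{equation}\label{LK}
\pi L_{qq'}=\frac1{2i}\left(e^{i\pi(b_p+1/4)}K_--e^{-i\pi(b_p+1/4)}K_+\right).
\end{equation}

\begin{lemma}\label{envelope}
If $\x\in\mathcal C$ is terminating, then $R(\x)^2\le\N(\x)$.
\end{lemma}

\begin{proof}
By continuity along the hyperplane $b_1-a_r=M+\frac12$, we may assume that $b_1$ is not an integer. Lemma \ref{whipple} and \eqref{res} give
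\[
L_{23}=\frac{\pi\Delta}{\sin\pi b_1}\cdot\frac{\Sigma_1^*-\Sigma_0^*}{\gamma_1\gamma_1^*}.
\]
Now $1/\gamma_1^*=0$ and $\Sigma_0^*$ is finite, while $\Sigma_1^*/\gamma_1^*$ terminates at $n=M$. The reflection formula turns the right hand side into $\Delta^{1/2}R$. By \eqref{LK}, $\pi^2L_{23}^2\le|K_-|^2=K_+K_-$.
\end{proof}

\section{The envelope at imaginary parameters}

In this section $\x\in\mathcal C$ is ordered so that $a_4\le\dots\le a_1<b_1\le b_2\le b_3$. The functions $K_\pm$, $\Delta$, $\Theta$, $L_{pq}$ are evaluated at $i\x$.

\subsection{A Hermitian formula}

Set $y_r=e^{2\pi a_r}$, $Y_p=e^{2\pi b_p}$, $\Pi=Y_1Y_2Y_3=y_1y_2y_3y_4$ and
\[
g(Y)=\frac{Y(Y-1)}{\prod_r(Y+y_r)},\qquad f(Y)=Y^2g(Y)=\frac{1-1/Y}{\prod_r(1+y_r/Y)}.
\]
For $h=0,1,2$, let $g_h$ be the second divided difference of $Y^hg(Y)$ at $Y_1,Y_2,Y_3$.

\begin{lemma}\label{herm}
$\displaystyle \re\N(i\x)=\frac{8\pi^2\Pi}{|\Delta|^2}\left(g_2|K_+|^2-g_0|K_-|^2\right)$.
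\end{lemma}

\begin{proof}
By continuity we may suppose the $b_p$ distinct. Formula \eqref{LK} reads $\pi L_{qq'}=Y_p^{-1/2}(\xi Y_p+\eta)$, where $2|\xi|=|K_+|$, $2|\eta|=|K_-|$ and $4\xi\eta=K_+K_-$. At imaginary parameters $\overline{L_{23}}=L_{23}^*$. By \eqref{res},
\[
\sinh\pi(b_3-b_2)\,L^*_{23}=\sinh(\pi b_3)\,L^*_{03}-\sinh(\pi b_2)\,L^*_{02}.
\]
By Lemma \ref{whipple}, $L_{0p}^*=\pi^4L_{qq'}/\big(\Delta\prod_r\cosh\pi(b_p-a_r)\big)$. Moreover
\[
\frac{\sinh\pi b_p}{\prod_r\cosh\pi(b_p-a_r)}=8(\Pi Y_p)^{1/2}g(Y_p).
\]
It follows that $\Delta(\bar\xi Y_1+\bar\eta)$ is $16\pi^4\Pi$ times the first divided difference of $(\xi Y+\eta)g(Y)$ at $Y_2,Y_3$. This equals the second divided difference of $(Y-Y_1)(\xi Y+\eta)g(Y)$ at $Y_1,Y_2,Y_3$. The same holds with $Y_2$ or $Y_3$ in the role of $Y_1$, and therefore
\[
\Delta\bar\xi=-16\pi^4\Pi\,(g_1\xi+g_0\eta),\qquad\Delta\bar\eta=16\pi^4\Pi\,(g_2\xi+g_1\eta).
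\]
Multiply the first equation by $\bar\eta$ and the second by $\bar\xi$, add, and take real parts. The terms with $g_1$ cancel. Since $\overline\N=4\Delta\bar\xi\bar\eta/(\pi^2|\Delta|^2)$, the formula follows.
\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{bounds}
For $\x\in\mathcal C$:
\begin{enumerate}
\item $|\re\N(i\x)|$ is bounded by an absolute constant;
\item $|\N(i\x)|\le100\cosh^2(\pi|\x|/7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{faces}, $\cosh\pi a_r\ge\prod_p\cosh\pi(b_p-a_{r+p})$. Hence
\begin{equation}\label{Delta}
|\Delta|^2=\pi^8\frac{\prod_r\cosh\pi a_r}{\prod_{r,p}\cosh\pi(b_p-a_r)}\ge\pi^8.
\end{equation}
We have $2\pi K_\pm=\int_{\mathbb R}\Theta(iy)e^{\mp\pi y}dy$. Below, $c$ runs over the seven entries of $\x$.

1. Stirling's formula gives
\[
|\Theta(iy)|\le C(1+|y|)^{-1/4}\prod_c(1+|y-c|)^{-1/4}\exp\frac\pi2\Big(|y|-\sum_c|y-c|\Big).
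\]
Since $y=\sum_r(y-a_r)+\sum_p(b_p-y)$, the exponent is at most $-\pi\operatorname{dist}(y,[a_1,b_1])$. By H\"older's inequality, the product of the eight algebraic factors has integral at most 2. Thus $|K_+|^2\le C/y_1$ and $|K_-|^2\le CY_1$.

For $Y\ge Y_1$ we have $|f''|\le Cy_1Y^{-3}$ and $|g''|\le CY^{-4}$. A second divided difference is an integral of the second derivative against a positive kernel. Comparing with $Y^{-1}$ and $Y^{-2}$, whose divided differences are $1/\Pi$ and $\sum Y_p^{-1}/\Pi$, we get $\Pi|g_2|\le Cy_1$ and $\Pi|g_0|\le C/Y_1$. Now apply Lemma \ref{herm} and \eqref{Delta}.

2. We use the products
\[
\frac{\Gamma(u)^2}{|\Gamma(u+iy)|^2}=\prod_{n\ge0}\Big(1+\frac{y^2}{(n+u)^2}\Big),\qquad\cosh\frac{\pi y}2=\prod_{m\ge0}\Big(1+\frac{y^2}{(2m+1)^2}\Big).
\]
For $u=\frac34$, the product of the factors $n=2m,2m+1$ is at most $(1+y^2/(2m+1)^2)^2$ if $m\ge1$, and at most $1.01(1+y^2)^2$ if $m=0$. Therefore
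\[
|\Gamma(\tfrac34+iy)|^{-1}\le B\cosh\frac{\pi y}2,\qquad B^2=0.673.
\]
Put $F_h=\int_{\mathbb R}|\Gamma(\frac14+it)|^7\cosh(h\pi t/2)\,dt$. By Bernoulli's inequality, the product $\prod_{n\ge1}(1+t^2/(n+\frac14)^2)^{7/2}$ dominates both $\cosh(\pi t/2)$ and $\cosh(3\pi t/2)/(1+9t^2)$. Hence
\[
\frac{F_1}{\Gamma(\frac14)^7}\le\int_{\mathbb R}\frac{dt}{(1+16t^2)^{7/2}}=\frac{64}{240},\qquad
\frac{F_3}{\Gamma(\frac14)^7}\le\int_{\mathbb R}\frac{(1+9t^2)\,dt}{(1+16t^2)^{7/2}}=\frac{73}{240}.
\]
Let $\bar c=2|\x|/7$ be the mean of the seven entries. Distribute each exponential equally among the seven factors $|\Gamma(\frac14+i(y-c))|$ and apply H\"older's inequality. We obtain
\[
2\pi|K_\pm|\le\tfrac12B\,e^{\mp\pi\bar c}\left(F_3e^{\mp\pi\bar c/2}+F_1e^{\pm\pi\bar c/2}\right).
\]
Thus $4\pi^2|K_+K_-|\le\frac14B^2(F_1+F_3)^2\cosh^2(\pi\bar c/2)$. By \eqref{Delta}, the constant in the statement may be taken to be $0.673\,(\frac{137}{480})^2\,\Gamma(\frac14)^{14}/(4\pi^8)$, which is less than $100$.
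\end{proof}

\subsection{The sign of the real part}

For Euclidean $\x$ we set
\[
\omega(\x)=100\,V(\x)\left(1+\cosh^2\frac{\pi|\x|}7\right).
\]

\begin{lemma}\label{sign}
If $\x$ is Euclidean and $\omega(\x)\ge1$, then $g_2\le0\le g_0$. In particular $\re\N(i\x)\le0$.
\end{lemma}

\begin{proof}
In this proof we multiply all the parameters by $2\pi$, so that $y_r=e^{a_r}$ and $Y_p=e^{b_p}$. Set
\[
u_r=b_1-a_r,\qquad U=\sum_r u_r,\qquad d=b_3-b_1,\qquad\delta=b_2+b_3-2b_1.
\]
Then $d\le\delta\le2d$, $b_1=U+\delta$, $|\x|=3U+4\delta$ and $2\kappa\le b_1^2+\delta^2$. By \eqref{vol}, $\omega\le100\,W/(12(2\pi)^3)$, where
\[
W=\sqrt{u_1u_2u_3u_4}\;H(U,\delta),\quad H(U,\delta)=\sqrt{\frac{(U+\delta)^2+\delta^2}2}\Big(1+\cosh^2\frac{3U+4\delta}{14}\Big).
\]
Suppose that $g_0<0$ or $g_2>0$. It suffices to show that $W<29$. The function $H$ is increasing in both variables, and
\begin{equation}\label{H}
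\begin{gathered}
\partial_U\log H\le\frac1{U+\delta}+\frac37,\qquad\partial_\delta\log H\le\frac1\delta+\frac47,\\
H(3.3,\,3.22)<41.2,\qquad H(4,\,3.22)<57.5.
\end{gathered}
\end{equation}

{\em The second derivatives.} For $Y\ge Y_1$ put
\[
t_0=\frac{Y+1}{Y-1},\qquad t_r=\frac{Y-y_r}{Y+y_r},\qquad\sigma=\sum_{r=1}^4t_r,\qquad\sigma_2=\sum_{r=1}^4t_r^2.
\]
As $Y$ grows, $t_0>1$ decreases and each $t_r\in(0,1)$ increases. Logarithmic differentiation gives $2Yg'/g=t_0-1-\sigma$ and
\begin{align*}
4Y^2g''/g&=(4+2\sigma)(\rho-t_0),\qquad\text{where }\ \rho=\frac{\sigma^2+\sigma_2+4\sigma}{4+2\sigma},\\
4Y^2f''/f&=\sigma^2+\sigma_2-4\sigma+2t_0(2-\sigma)=(\sigma-4)(\sigma-t_0)+\sigma_2-t_0\sigma.
\end{align*}
We have $\partial\rho/\partial t_r\ge\frac12$, so $g''$ changes sign at most once, from negative to positive. The expression for $4Y^2f''/f$ decreases while $\sigma<2$, and it is at most $(\sigma-1)(\sigma-4)\le0$ when $\sigma\ge2$. So $-f''$ has the same property.

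If $\rho\ge t_0$ at $Y_1$, then also $\sigma\ge t_0$, because $\rho\le\sigma$. In that case $g$ is convex and $f$ is concave on $[Y_1,\infty)$, against our assumption. From now on we evaluate $t_0,t_r,\sigma,\rho$ at $Y_1$, so that $t_0=\coth(b_1/2)$ and $t_r=\tanh(u_r/2)$. Since $\rho=t_4$ when $t_1=t_2=t_3=0$, we have shown that
\begin{equation}\label{bad}
t_4+\tfrac12(t_1+t_2+t_3)\le\rho<t_0.
\end{equation}

{\em First case: $d\le\log5$.} Here $\delta<3.22$. If $U\le3.3$, then $W\le(3.3/4)^2\cdot41.2<29$.

Suppose $U>3.3$. Then $t_0<1.08$, and $\rho<t_0$ together with $\sigma_2\ge\sigma^2/4$ gives $\sigma<1.27$. If $u_4\le1.9$, concavity would give $\sigma\ge U\tanh(0.95)/1.9>1.28$. Hence $u_4>1.9$, $t_4>0.739$ and $\sigma'=t_1+t_2+t_3<0.531$. By \eqref{bad} and $b_1\ge u_4$, we also have $\sigma'<4/\sinh u_4$. Since $\tanh$ is subadditive,
\[
u_1+u_2+u_3\le2\operatorname{artanh}\sigma'\le2.23\,\sigma'\le1.2\min\{1,e^{2.8-u_4}\}.
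\]
Therefore
\[
W\le\sqrt{u_4}\,\big(0.4\min\{1,e^{2.8-u_4}\}\big)^{3/2}H(u_4+1.2,\,3.22).
\]
By \eqref{H}, the right hand side is largest at $u_4=2.8$, where it is less than $25$.

{\em Second case: $d>\log5$.} We use the following observation. Suppose that $\varphi$ is first concave and then convex on $[Y_1,\infty)$, and that it lies strictly above its tangent at $Y_1$ at some point of $(Y_1,Y_3]$. Then its second divided difference at $Y_1,Y_2,Y_3$ is nonnegative. Indeed, let $\psi$ be $\varphi$ minus the tangent. The slope $\psi(Y)/(Y-Y_1)$ is nonpositive up to some point less than $Y_3$, and is positive and nondecreasing afterwards.

Apply this to $-f$ at the point $5Y_1$. Put $v_0=1/(Y_1-1)\in(0,\frac14)$ and $v_r=y_r/(Y_1+y_r)\in(0,\frac12)$. The required inequality is
\[
\Big(1+\frac45v_0\Big)\prod_{r=1}^4\Big(1-\frac45v_r\Big)^{-1}<1+4(v_0+v_1+\dots+v_4).
\]
The left hand side is convex in each variable, so it is enough to check the vertices of the box. There the inequality reads $(\frac53)^m\le1+2m$ or $\frac65(\frac53)^m\le2+2m$, for $0\le m\le4$. These hold, strictly except in one case. Thus $g_2\le0$, and so $g_0<0$.

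Since $g(Y_3)>0$, the observation applied to $g$ shows that the tangent to $g$ at $Y_1$ is positive at $Y_3$. This means $(\sigma+1-t_0)(e^d-1)<2$. Put $\tau=\tanh(U/2)\le\sigma$. From $Y_1\ge e^{U+d}$ we get $t_0-1\le2e^{-U}/(e^d-1)$. As $1+e^{-U}=2/(1+\tau)$, it follows that
\[
\tau(1+\tau)<\frac4{e^d-1}<1.
\]
In this range $\operatorname{artanh}\tau\le\tau/(1-\tau^2)\le\tau(1+\tau)$, so $U<8/(e^d-1)<2$. Hence $W\le4(e^d-1)^{-2}H(2,2d)$. By \eqref{H} this bound decreases with $d$, and at $d=\log5$ it is less than $11$.
\end{proof}

\section{The Bernstein inequality}

\subsection{Large parameters}

The saddle point equation in the next lemma is the one that occurs for Racah's sum in \cite{Gu}. We need it for the Barnes integrals and for complex $k$.

\begin{lemma}\label{large}
Let $\x$ be Euclidean.
\begin{enumerate}
\item For $\re k\ge0$ and $|k|\ge2$, we have $|\N(k\x)|\le\exp(C|k|\log|k|)$.
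\item There is $\varepsilon>0$ such that $k^3\N(k\x)\to1/(12\pi V)$ as $k\to\infty$, uniformly in $|\arg k|\le\varepsilon$.
\end{enumerate}
The constants $C$ and $\varepsilon$ depend on $\x$.
\end{lemma}

\begin{proof}
Order the parameters as in section 3.

1. Integrate on the line $\re z=\frac12(a_1+b_1)\re k$. All the Gamma functions have arguments with real part in $[\frac14,C|k|]$. By Stirling's formula the integrand of $K_\pm$ is at most $e^{C|k|\log|k|}(1+|y|)^{C|k|}e^{-2\pi|y|}$, where $y=\im z$. This gives the bound for $K_\pm$, and $1/\Delta$ is estimated in the same way.

2. On the plane cut along $(-\infty,a_1]$ and $[b_1,\infty)$, define with principal branches
\[
S(z)=z\log z-\sum_p(b_p-z)\log(b_p-z)-\sum_r(z-a_r)\log(z-a_r)+i\pi z.
\]
Then $e^{S'(z)}=1-Q(z)/\prod_r(z-a_r)$. For $\im z>0$,
\begin{equation}\label{Sprime}
S'(z)+2\pi i=\sum_p\int_{a_p}^{b_p}\frac{dt}{t-z}-\int_0^{a_4}\frac{dt}{t-z},
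\end{equation}
and so $-3\pi<\im S'<\pi$ there. By reflection, $\im S'>\pi$ in the lower half plane.

Let $z_0$ be the root of $Q$ with $\im z_0>0$. Then $S'(z_0)$ is $0$ or $-2\pi i$. The product of \eqref{Sprime} with $z-a_4$ has positive imaginary part, since $\im\frac{z-a_4}{t-z}$ has the sign of $t-a_4$. Hence $S'(z_0)=0$, and $z_0$ is the only critical point of $S$. It is simple, with
\begin{equation}\label{second}
|S''(z_0)|\prod_r|z_0-a_r|=|Q'(z_0)|=24V.
\end{equation}

We construct the path of integration. Four arcs of the level set $\im S=\im S(z_0)$ leave $z_0$, and $\re S$ is strictly monotone on each of them. Follow them in the upper half plane. Each tends to infinity or to a component of the same level set on the real axis. By the maximum principle, no two of them meet or tend to the same component. At most one tends to infinity, because there $S=-2\pi iz+\text{const}+O(1/z)$.

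On the real axis, $\im S$ decreases strictly up to $a_2$ and is constant on $[a_2,a_1]$. It increases strictly on $[a_1,b_1]$, is constant on $[b_1,b_2]$, and then decreases strictly. A level set can have three components only if they are a point to the left of $a_2$, a point $x_0\in(a_1,b_1)$ and a point to the right of $b_2$. So the four arcs end at these three points and at infinity, and the arcs ending at $x_0$ and at infinity are opposite at $z_0$. The latter is asymptotically vertical, and $\re S\to+\infty$ on it. Therefore $\re S$ increases from $z_0$ along both.

Continue the first arc vertically downwards from $x_0$; there $\re S$ keeps increasing, with slope at least $\pi$. The resulting path $\mathcal L$ goes from $-i\infty$ to $i\infty$ and avoids thin sectors around the cuts. On it, $|\im(S-S(z_0))|\le C\re(S-S(z_0))$.

For small $|\arg k|$ we may therefore integrate over $k\mathcal L$. Uniformly for $z\in\mathcal L$, Stirling's formula gives
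\[
\Theta(kz)e^{-i\pi kz}=\frac{(2\pi)^3}{k^2}\Big[z\prod_p(b_p-z)\prod_r(z-a_r)\Big]^{-1/4}e^{-kS(z)}\big(1+O(1/k)\big).
\]
At $z_0$ the bracket has modulus $\prod_r|z_0-a_r|^2$. Laplace's method, \eqref{second} and $K_+(k\x)=\overline{K_-(\bar k\x)}$ yield
\[
K_+(k\x)K_-(k\x)\sim\frac{(2\pi)^5}{24Vk^3}\,e^{-2k\re S(z_0)}.
\]
Finally, $S(z_0)=S(z_0)-z_0S'(z_0)=\sum_ra_r\log(z_0-a_r)-\sum_pb_p\log(b_p-z_0)$. For real $c$ we have $\kappa|z_0-c|^2=Q(c)$. Inserting the values of $Q(a_r)$ and $Q(b_p)$, we find
\[
-2\re S(z_0)=\sum_{r,p}(b_p-a_r)\log(b_p-a_r)-\sum_ra_r\log a_r.
\]
By Stirling's formula this means $\Delta(k\x)\sim(2\pi)^4e^{-2k\re S(z_0)}$, and the assertion follows.
\end{proof}

\subsection{A formula of Nicholson type}

\begin{theorem}\label{nich}
Let $\x$ be Euclidean and set $\nu(s)=-\re\N(is\x)$. For $k>0$,
\begin{equation}\label{poisson}
\N(k\x)=-\frac2\pi\int_0^\infty\frac{k\,\nu(s)}{k^2+s^2}\,ds.
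\end{equation}
Moreover, $\nu(s)\ge0$ when $\omega(s\x)\ge1$, and
\begin{equation}\label{rules}
\int_0^\infty\nu(s)\,ds=0,\qquad\frac2\pi\int_0^\infty s^2\nu(s)\,ds=\frac1{12\pi V}.
\end{equation}
\end{theorem}

\begin{proof}
The function $\nu$ is even and, by Lemma \ref{bounds}, bounded. Let $v(k)$ be the difference between $\re\N(k\x)$ and the Poisson integral of its boundary values in the right half plane. It vanishes on the imaginary axis, so by reflection it is the real part of an entire function $E$. By Lemma \ref{large} and the Borel-Carath\'eodory inequality, $E$ has order at most one.

Also by Lemma \ref{large}, $v$ is bounded in the sector $|\arg k|\le\varepsilon$, and hence in the opposite sector. Thus $E'(k)=O(1/|k|)$ on the four rays $\arg(\pm k)=\pm\varepsilon/2$. These rays divide the plane into sectors of opening less than $\pi$. By the Phragm\'en-Lindel\"of theorem $E'$ is bounded, hence constant, hence zero. So $v=0$, which proves \eqref{poisson}.

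The sign of $\nu$ is given by Lemma \ref{sign}, and it allows us to use monotone convergence for large $s$. Since $k\N(k\x)\to0$, we find that $\nu$ is integrable with integral zero. Consequently
\[
k^3\N(k\x)=\frac2\pi\int_0^\infty\frac{k^2s^2}{k^2+s^2}\,\nu(s)\,ds,
\]
and letting $k\to\infty$ gives the second identity in \eqref{rules}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{bern}
For every Euclidean $\x$ we have $12\pi V(\x)\,\N(\x)<1$. If $\x$ is also terminating, then
\[
12\pi V(\x)\,R(\x)^2<1.
\]
In particular, \eqref{main} holds for all admissible spins whose tetrahedron is Euclidean.
\end{theorem}

\begin{proof}
Along each Euclidean ray, $\omega$ increases from $0$ to $\infty$. So we may assume $\omega(\x)=1$ and prove the inequality at $k\x$, for all $k>0$. Then $\nu\ge0$ on $[1,\infty)$. Put $\lambda=1/(12\pi V(\x))$.

Consider the Chebyshev polynomial $P(s)=16s^4-12s^2+1$, which is positive on $[1,\infty)$. From $P(\cos\theta)=\sin5\theta/\sin\theta$ we get
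\[
\int_0^1|P(s)|\,ds=1,\qquad\int_0^1s^2|P(s)|\,ds=\frac12.
\]
The function $\cosh^2(s\pi|\x|/7)$ is convex in $s^2$, so Lemma \ref{bounds} gives
\[
\frac2\pi\int_0^1|P(s)\nu(s)|\,ds\le\frac{100}\pi\Big(1+\cosh^2\frac{\pi|\x|}7\Big)=12\lambda.
\]
Now $P(s)-P(ik)=(s^2+k^2)(16s^2-16k^2-12)$. By \eqref{poisson} and \eqref{rules},
\[
(16k^4+12k^2+1)\,\N(k\x)=16k\lambda-\frac2\pi\int_0^\infty\frac{kP(s)\nu(s)}{k^2+s^2}\,ds\le16k\lambda+\frac{12\lambda}k.
\]
Therefore $\N(k\x)<\lambda/k^3=1/(12\pi V(k\x))$. The remaining assertions follow from Lemma \ref{envelope}.
\end{proof}

\section{Hahn polynomials and Clebsch-Gordan coefficients}

\subsection{Limiting cases}

Write $\mathcal H(X,Y,Z)=4XY-(X+Y-Z)^2$. By Heron's formula, this is $16$ times the squared area of a triangle with sides $\sqrt X,\sqrt Y,\sqrt Z$.

\begin{lemma}\label{limit}
Let $a_1,a_2,a_3<b_1,b_2,b_3$ be real, and suppose that $M=b_1-a_r-\frac12$ is a nonnegative integer for some $r$. With all indices running from $1$ to $3$, set $L=\sum b_p-\sum a_r$, $X_{pq}=(b_p-a_q)(b_q-a_p)$ and
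\[
T=\left[\frac{\prod_{r,p}\Gamma(\frac12+b_p-a_r)}{\Gamma(L+\frac12)}\right]^{1/2}\sum_{n=0}^M\frac{(-1)^n}{\prod_r\Gamma(\frac12+b_1-a_r-n)\prod_p\Gamma(1+b_p-b_1+n)}.
\]
If $\mathcal H=\mathcal H(X_{12},X_{13},X_{23})>0$, then $\sqrt{\mathcal H}\;T^2\le2/\pi$.
\end{lemma}

\begin{proof}
Take $\x_t=(a_1+t,a_2+t,a_3+t,L;\,b_1+t,b_2+t,b_3+t)$ and let $t\to\infty$. Then $Q(z+t)/t$ tends to $\prod(z-a_r)+\prod(b_p-z)$, whose discriminant is $-\mathcal H$. So $\x_t$ is eventually Euclidean, and $24V(\x_t)\sim t\sqrt{\mathcal H}$. In \eqref{R}, the factors depending on $t$ contribute asymptotically $t^{-2L}$ to $\Delta$ and $t^{L-1/2}$ to each term of the sum. Hence $tR(\x_t)^2\to T^2$. Now apply Theorem \ref{bern}.
\end{proof}

\begin{corollary}\label{CG}
Suppose that the three lengths $\sqrt{(j_h+\frac12)^2-m_h^2}$ form a triangle of area $A>0$. Then
\[
\begin{pmatrix}j_1&j_2&j_3\\ m_1&m_2&m_3\end{pmatrix}^2\le\frac1{2\pi A},\qquad
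\left(C^{j_1,j_2,j_3}_{m_1,m_2,-m_3}\right)^2\le\frac{2j_3+1}{2\pi A}.
\]
\end{corollary}

\begin{proof}
By the standard formula \cite[\S8.2]{VMK}, the $3j$-symbol is $\pm T$ for
\begin{align*}
(a_1,a_2,a_3)&=-(j_1+j_2-j_3+\tfrac12,\ j_1-m_1+\tfrac12,\ j_2+m_2+\tfrac12),\\
(b_1,b_2,b_3)&=(0,\ j_3-j_2+m_1,\ j_3-j_1-m_2).
\end{align*}
The $X_{pq}$ are the three numbers $(j_h+\frac12)^2-m_h^2$.
\end{proof}

\begin{corollary}\label{hahn}
Let $\alpha,\beta\ge-\frac12$ and $2n+\alpha+\beta+1>0$.
\begin{enumerate}
\item Let $p_n$ be the orthonormal Hahn polynomial for the weight $w(x)=\binom{\alpha+x}x\binom{\beta+N-x}{N-x}$ on $\{0,\dots,N\}$. Set
\[
X=(x+\tfrac12)(N-x+\beta+\tfrac12),\qquad Y=(x+\alpha+\tfrac12)(N-x+\tfrac12),
\]
and $Z=(n+\frac12)(n+\alpha+\beta+\frac12)$. Whenever $\mathcal H(X,Y,Z)>0$,
\[
w(x)p_n(x)^2\le\frac2\pi\cdot\frac{2n+\alpha+\beta+1}{\sqrt{\mathcal H(X,Y,Z)}}.
\]
\item Let $p_n$ be the orthonormal Jacobi polynomial for $w(y)=(1-y)^\alpha(1+y)^\beta$. At every $y\in(-1,1)$ where the radicand is positive,
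\[
\sqrt{1-y^2-\frac{2\alpha^2(1+y)+2\beta^2(1-y)}{(2n+\alpha+\beta+1)^2}}\;\,w(y)p_n(y)^2\le\frac2\pi.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1. By continuity we may assume $\alpha,\beta>-\frac12$. Use Dunkl's sum for $E_n(-\alpha-1,-\beta-1,N,x)$, as in \cite[\S2.1]{Sc}, and the norm in \cite[(9.5.2)]{KLS}. They give $wp_n^2=(2n+\alpha+\beta+1)T^2$, where
\[
(a_1,a_2,a_3)=-(n+\beta+\tfrac12,\ n+\tfrac12,\ x+\tfrac12),\qquad(b_1,b_2,b_3)=(0,\ \alpha,\ N-x-n).
\]
The $X_{pq}$ are $Z,X,Y$. The condition $\mathcal H>0$ forces $Z>0$, so all the differences $b_p-a_r$ are positive and Lemma \ref{limit} applies.

2. Let $N\to\infty$ with $x/N\to(1-y)/2$. Then $\frac N2w(x)p_n(x)^2$ tends to the Jacobi quantity $w(y)p_n(y)^2$ \cite[\S9.5]{KLS}, while $4\mathcal H/(N(2n+\alpha+\beta+1))^2$ tends to the radicand.
\end{proof}

\begin{remark}{\rm
For $\alpha=\beta=0$, part 2 is the Legendre inequality of \cite{AH,Lo}, whose constant is attained at $y=0$ in the limit of large even $n$. This case is a limit of $6j$-symbols with admissible spins. Hence none of the constants in \eqref{main} and in Corollaries \ref{CG} and \ref{hahn} can be lowered. The bound is already close for small spins: if all six spins equal 3, then $\{6j\}=-\frac1{14}$ and $12\pi V\{6j\}^2=0.97\ldots$
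}\end{remark}

\subsection{Intertwining functions}

We finish by restating Corollary \ref{CG} in Dunkl's notation. Let $a,b,c,m,x$ be integers in the ranges of \cite[\S2.1]{Sc}, and put
\[
P_m(a,b,c,x)=\frac{\binom ax\binom b{c-x}E_m(a,b,c,x)^2}{\sum_y\binom ay\binom b{c-y}E_m(a,b,c,y)^2}.
\]
By \cite[\S4.2]{Sc}, this is the square of the Clebsch-Gordan coefficient with spins $\frac b2,\frac a2,\frac{a+b}2-m$ and projections $\frac b2-c+x$, $\frac a2-x$, $\frac{a+b}2-c$. Thus we obtain:

\begin{corollary}\label{dunkl}
Set $X=(x+\frac12)(a-x+\frac12)$, $Y=(c-x+\frac12)(b-c+x+\frac12)$ and $Z=(c-m+\frac12)(a+b-c-m+\frac12)$. If $\mathcal H(X,Y,Z)>0$, then
\[
P_m(a,b,c,x)\le\frac2\pi\cdot\frac{a+b-2m+1}{\sqrt{\mathcal H(X,Y,Z)}}.
\]
\end{corollary}

Let $\Phi$ be the intertwining function attached in \cite[\S3.2]{Sc} to a labeled tree. By its recursive definition, the fraction of $\lVert\Phi\rVert^2$ carried by one orbit of the Young subgroup is, in the notation of that paper, the product over the branch points of
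\[
P_{k-i-j}(n-\underline a_t-2j,\ \underline a_t-2i,\ m-i-j,\ w-j).
\]
Each factor is at most 1, and Corollary \ref{dunkl} applies to every factor whose triangle exists. This gives an explicit pointwise bound for the multidimensional Hahn polynomials of every tree.

\end{document}
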